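\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\Fbar}{\overline{\F}_3}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\title{Maeda's conjecture for $\PGL_2$ over $\F_q(x)$ in an infinite family}
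\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $q$ be an odd power of $3$ and let $F=\F_q(x)$. Fix a supercuspidal representation $\tau$ of $\PGL_2(F_\infty)$ of conductor $6$, taken from an explicit family. There are exactly $q$ cuspidal automorphic representations of $\PGL_2$ over $F$ which are equal to $\tau$ at $\infty$, Steinberg at $0$, and unramified elsewhere. For infinitely many $q$ and suitable $\tau$, we prove that they form one Galois orbit and that their Hecke field has Galois group $S_q$.
\end{abstract}

\section{Introduction}

Maeda's conjecture \cite{HM} predicts that the $n$ normalized cuspidal eigenforms of level one and a given weight form one Galois orbit, and that their Hecke field has Galois group $S_n$. In higher level, local invariants at the ramified places separate some of the orbits, and one expects that they usually account for all of the splitting (see \cite{DPT}). The same question can be asked over a function field. For $\mathbb P^1_{\F_q}$ with four Steinberg places, Kontsevich \cite[\S0.1]{Kon} found by computer that Hecke polynomials typically split only according to Atkin--Lehner signs, and that for prime $q$ the factors typically have symmetric Galois groups. In this paper we prove both parts of the prediction for an infinite family of spaces over function fields.

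Earlier results are of two kinds. Individual spaces have been treated by computer, as in \cite{GM}. For infinite families there are lower bounds for degrees. Over $\Q$, the bounds for a general level $N$ have size about $\log\log N$ (\cite{BPR}), and congruences give better ones at special levels (\cite{LSch}). Over function fields, Lam proved finiteness theorems for Hecke fields of bounded degree (\cite{Lam1}; see also \cite{Lam2}). None of these arguments identifies a Galois group. We know of no earlier proof, over any global field, that the number fields generated by Hecke eigenvalues have Galois group $S_n$ for arbitrarily large $n$.

Here is our family. Let $q=3^f$ with $f$ odd, let $F=\F_q(x)$, and choose nonzero $\beta,\gamma\in\F_{q^2}$ with trace zero to $\F_q$. The polynomial $\beta x^2+\gamma x$ defines an Artin--Schreier character of $\F_{q^2}((1/x))$. Inducing an unramified twist of it gives a supercuspidal representation $\tau_{\beta,\gamma}$ of $\PGL_2(F_\infty)$. Let $\cA(\beta,\gamma)$ be the set of all cuspidal automorphic representations of $\PGL_2(\mathbb A_F)$ with component $\tau_{\beta,\gamma}$ at $\infty$, Steinberg component at $0$, and no other ramification. With $u=1/x$, these are the weight two newforms on $\Gamma_0(u^6)$ over $\F_q[u]$ which have a prescribed component at $u$.

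\begin{theorem*}[Theorem \ref{thm:main}]
Let $\nu$ be a sufficiently large prime, $f=(3^\nu-1)/2$ and $q=3^f$. There exist $\beta,\gamma$ such that $\cA(\beta,\gamma)$ is one Galois orbit of size $q$ and, for every $a\in\F_q^\times$, the characteristic polynomial of the Hecke operator at $x=a$ on $\cA(\beta,\gamma)$ is irreducible over $\Q$ with Galois group $S_q$.
\end{theorem*}

The theorem is unconditional; its proof uses the classification of finite simple groups. It does not cover all $(\beta,\gamma)$, and we make no claim about the original conjecture over $\Q$.

The proof starts at the prime $3$, which is the subject of \S\ref{sec:hecke}. The $3$-adic Hecke algebra has $f$ generators whose cubes are divisible by $3$. We divide these cubes by $3$ and reduce modulo $3$. The linear part of the result is the additive map $y\mapsto\beta^4y^9-\gamma^2y^3$ of $\F_q$. When its characteristic polynomial is irreducible, the decomposition group at $3$ is a primitive group of affine transformations of $\cA(\beta,\gamma)\cong\F_3^f$. This proves irreducibility.

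A decomposition group is solvable, so global input is needed to go further. In \S\ref{sec:criterion} we show that the Galois group is $S_q$ unless it is affine, and that in the affine case it is $2$-transitive or has order not divisible by $4$. In the first case the Fourier coefficients of a Hecke operator on $\F_3^f$ give a totally positive algebraic integer whose trace is too small. In the second case all but one of the eigenforms are congruent in pairs modulo some prime $\ell\neq3$, and we obtain incompatible upper and lower bounds for $\ell$. In \S\ref{sec:existence} we construct the required $\beta,\gamma$ from Drinfeld modules of rank two.

\subsection{Notation and preliminaries}

Throughout, $f$ is odd, $q=3^f$, $k=\F_q$ and $k'=k(i)$ with $i^2=-1$. We write $\bar z=z^q$. The traces from $k$ and $k'$ to $\F_3$ are $\tr$ and $\tr'$. We fix a primitive cube root of unity $\zeta$ and set $\psi=\zeta^{\tr}$ and $\psi'=\zeta^{\tr'}$. The parameters are $\beta=i\beta_0$ and $\gamma=i\gamma_0$ with $\beta_0,\gamma_0\in k^\times$. For a monic polynomial $m$, let $p_j(m)$ be the sum of the $j$th powers of its roots.

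We use the theory of $L$- and $\varepsilon$-factors, automorphic induction and multiplicity one from \cite{JL}. Let $\pi$ be a cuspidal representation of $\PGL_2(\mathbb A_F)$. For $\ell\ne3$ it has an associated irreducible rank two $\ell$-adic sheaf $\cF_\pi$ of determinant $\overline\Q_\ell(-1)$, compatible with the local Langlands correspondence at all places (Drinfeld; see \cite{Laf}). Euler characteristics are computed by the Grothendieck--Ogg--Shafarevich formula. We fix embeddings $\overline\Q\subset\C$ and $\overline\Q\subset\C_3$, and put $W=W(\Fbar)\subset\C_3$.

\section{Hecke algebras of fixed supercuspidal type}\label{sec:hecke}

In this section we determine the Hecke algebra of $\cA(\beta,\gamma)$ over $\Z$ and then study it at $3$. The outcome is Proposition \ref{prop:local}.

\subsection{Some cuspidal representations}

Let $\theta$ be the Hecke character of $k'(x)$, of conductor $3\cdot\infty$, whose value on a monic $m\in k'[x]$ is
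\[
\theta(m)=(-1)^{\deg m}\psi'\bigl(\beta p_2(m)+\gamma p_1(m)\bigr).
\]
Its conjugate over $F$ is $\theta^{-1}$, and its restriction to $\mathbb A_F^\times$ is the quadratic character of $k'(x)/F$. The automorphic induction $\Pi$ of $\theta$ is therefore cuspidal with trivial central character. Put $\tau=\tau_{\beta,\gamma}=\Pi_\infty$. This is a minimal supercuspidal representation of conductor $6$. It is fixed by the unramified quadratic twist, and by $\mathrm{Aut}(\C)$, which sends $\theta$ to $\theta^{\pm1}$.

Write $\cA=\cA(\beta,\gamma)$. The group $\mathrm{Gal}(\overline\Q/\Q)$ acts on $\cA$, and we denote its image by $\Gamma\subset\Sym(\cA)$. For $\pi\in\cA$ write
\[
L(\pi,s-\tfrac12)=\sum_{m\text{ monic}}\lambda_\pi(m)q^{-s\deg m}.
\]
For $a\in k$ define $T_a:\cA\to\mathbb R$ by $T_a(\pi)=\lambda_\pi(x-a)$. Then $T_0=1$, and for $a\neq0$ the number $T_a(\pi)$ is the Hecke eigenvalue at $x=a$.

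\begin{lemma}\label{lem:count}
The set $\cA$ has $q$ elements.
\end{lemma}
\begin{proof}
We first show that $\Pi$ is the only cuspidal $\pi$ with $\pi_\infty=\tau$ which is unramified elsewhere. Let $\mathcal L$ be the sheaf of $\theta$ on $\mathbb A^1_{\bar k}$. The middle extension of $\cF_\pi\otimes\mathcal L^{-1}$ to $\mathbb P^1$ has Euler characteristic $2-2+1>0$. Since $\cF_\pi$ is geometrically semisimple, it is geometrically $\mathcal L\oplus\mathcal L^{-1}$. So $\pi$ is induced from a constant twist of $\theta$, and the central character forces this twist to be trivial.

Let $u=1/x$. The representation $\tau$ is compactly induced from a representation $\sigma$ of $\PGL_2(k[u]/u^3)$. The restriction of $\sigma$ to the upper unipotent subgroup is the sum of the characters
\[
b\mapsto\psi(\text{coefficient of $u^2$ in }yb),\qquad y\in(k[u]/u^3)^\times,
\]
each with multiplicity one (\cite{Cas}, \cite{BH}). The diagonal torus permutes these lines simply transitively. Let $G_n\subset\PGL_2(k[u])$ be the group of upper triangular matrices with constant diagonal and upper entry of degree at most $n$. Counting the relevant $y$ modulo $k^\times$, we find that $\dim\sigma^{G_n}$ is $q$ for $n=0$, is $1$ for $n=1$, and is $0$ for $n\ge2$.

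The quotient of the tree of $\PGL_2(F_0)$ by $\PGL_2(k[u])$ is a half-line with edge groups $G_0,G_1,\dots$ (\cite[II.1.6]{Ser}). Hence the equivariant $\sigma$-valued functions on oriented edges form a space of dimension $2(q+1)$. By strong approximation and multiplicity one, this is the sum of the dimensions of the Iwahori invariants at $0$ of all cuspidal $\pi$ with $\pi_\infty=\tau$ which are unramified outside $\{0,\infty\}$. Now $\Pi$ contributes $2$, while $\cA$ and its twist by $(-1)^{\deg}$ each contribute $|\cA|$.
\end{proof}

\begin{lemma}\label{lem:orth}
If $\pi\neq\pi'$ belong to $\cA$, then $q+1+\sum_{a\ne0}T_a(\pi)T_a(\pi')=0$. In particular, the $T_a$ for $a\in k$ are a basis of the functions on $\cA$.
\end{lemma}
\begin{proof}
The sheaves $\cF_\pi$ and $\cF_{\pi'}$ are geometrically irreducible because of the unipotent monodromy at $0$. They are not constant twists of one another, because they agree at $0$. So the middle extension of $\cF_\pi\otimes\cF_{\pi'}$ has no $H^0$ or $H^2$. Its Swan conductor at $\infty$ is $4$, and its stalks at $0$ and $\infty$ have Frobenius eigenvalues $\{1,q\}$ and $\{q,-q\}$. The Euler characteristic is $-4+2+2=0$. Thus all cohomology vanishes, and the trace formula gives the identity. The $q$ vectors $(T_a(\pi))_{a\in k}$ are then nonzero and orthogonal for a positive definite form.
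\end{proof}

\subsection{The multiplication table}

For $a,b,c\in k$ put $\Delta(a,b,c)=a^2+b^2+c^2-2(ab+bc+ca)$ and
\[
K(a,b,c)=\sum_{d\in ik,\ d^2=\Delta(a,b,c)}\psi\bigl(d(\beta(a+b+c)+\gamma)\bigr).
\]
This is $1$ if $\Delta=0$, it is $0$ if $\Delta$ is a nonzero square in $k$, and it is $2$ or $-1$ otherwise. The next formula is an analogue of Kontsevich's table in \cite[\S0.1]{Kon}.

\begin{proposition}\label{prop:table}
For $a,b\in k$ we have $T_aT_b=q\cdot1_{a=b\neq0}+\sum_{c\in k}K(a,b,c)T_c$.
\end{proposition}
\begin{proof}
Fix $\pi\in\cA$. For $r_1,r_2\in k$ let $\chi$ be the Hecke character of $F$ with $\chi(m)=\psi(r_1p_1(m)+r_2p_2(m))$. Since $\beta+r_2\ne0$, the conductor of $\pi\otimes\chi$ has degree $7$. Its $L$-function is therefore a cubic polynomial in $q^{-s}$, with coefficients $A_n(\chi)=\sum_{\deg m=n}\lambda_\pi(m)\chi(m)$. The functional equation gives
\[
q^2A_2(\chi)=A_3(\chi)A_1(\chi^{-1}),
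\]
and $A_3(\chi)$ is the global $\varepsilon$-factor up to a constant independent of $\chi$.

Compute this factor using $dx$. The finite places contribute a constant, since $\chi(x)=1$. By inductivity, the factor at $\infty$ is a constant times that of $\theta\cdot(\chi\circ\mathrm{Norm})$. This character of $k'(x)$ is ramified only at $\infty$ and has an $L$-function of degree one, so its $\varepsilon$-factor is a constant times the linear coefficient. We obtain
\[
A_2(\chi)=C\sum_{z\in k',\ c\in k}\psi'(\beta z^2+\gamma z)\,T_c(\pi)\,\chi\bigl((x-z)(x-\bar z)\bigr)\chi(x-c)^{-1}
\]
with $C$ independent of $\chi$. The map $(p_1,p_2)$ is a bijection from monic quadratics to $k^2$. Fourier inversion shows that $\lambda_\pi((x-a)(x-b))$ is $C$ times the sum of $\psi'(\beta z^2+\gamma z)T_c(\pi)$ over the pairs $(z,c)$ with
\[
z+\bar z=a+b+c,\qquad z\bar z=ab+bc+ca.
\]
With $d=z-\bar z$ this sum is $\sum_cK(a,b,c)T_c(\pi)$. Taking $a=b=0$ gives $C=1$. Finally, $\lambda_\pi((x-a)(x-b))=T_a(\pi)T_b(\pi)-q\cdot1_{a=b\ne0}$.
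\end{proof}

It follows that $\T=\bigoplus_a\Z T_a$ is a ring and that $\cA=\mathrm{Hom}(\T,\overline\Q)$ as Galois sets. We write $\Tr$ for the trace of $\T$ over $\Z$, and put
\[
a_0=-\beta/\gamma^3=\beta_0/\gamma_0^3,\qquad\delta=q+1+T_{a_0}.
\]

\begin{corollary}\label{cor:traces}
For $b,c\in k^\times$ we have
\[
\Tr T_b=q\cdot1_{b=a_0},\qquad\Tr(T_bT_c)=q\bigl((q+1)1_{b=c}+K(a_0,b,c)\bigr).
\]
Moreover $q+1+\sum_{a\ne0}T_a^2=q\delta$.
\end{corollary}
\begin{proof}
In characteristic $3$, the equation $\Delta(b,a,a)=d^2$ says that $a=b-d^2/b$, and then $b+2a=d^2/b$. Therefore
\[
\Tr T_b=\sum_aK(b,a,a)=\sum_{d\in ik}\psi(\beta d^3/b+\gamma d)=\sum_{d\in ik}\psi\bigl((\beta/b+\gamma^3)d^3\bigr)=q\cdot1_{b=a_0}.
\]
The other formulas follow from this and Proposition \ref{prop:table}, since $K(b,c,0)=1_{b=c}$.
\end{proof}

\begin{remark}
For $q=3$ and $\beta=\gamma=i$, the operator $T_1$ has characteristic polynomial $t^3-3t^2-3t+8$, of discriminant $3^3\cdot23$.
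\end{remark}

\subsection{The Hecke algebra modulo $9$}

From now on $f\ge5$. Define an $\F_3$-linear endomorphism of $k$ by
\[
P(y)=\beta^4y^9-\gamma^2y^3=\beta_0^4y^9+\gamma_0^2y^3.
\]
It is invertible because $-1$ is not a square in $k$. Let $h\in\F_3[t]$ be its characteristic polynomial.

\begin{proposition}\label{prop:mod9}
There is an isomorphism
\[
\T\otimes\Z_3\cong\Z_3[[X_1,\dots,X_f]]/(X_1^3-3\Phi_1,\dots,X_f^3-3\Phi_f)
\]
with $\Phi_j\in\Z_3[X]$, such that $\Phi(0)\not\equiv0\pmod 3$ and the Jacobian matrix of $\Phi$ at $0$ reduces to a matrix $A\in\GL_f(\F_3)$ with characteristic polynomial $h$.
\end{proposition}
\begin{proof}
\emph{Twisted convolution.} Identify $T_a$ with $\sum_{z\bar z=a}[z]$ in the group ring $W[k']$. Then $\T\otimes W$ is the submodule fixed by $\mu_{q+1}$. In this proof $*$ is the product of $\T$, and juxtaposition is the product of the group ring. For $z,w\in k'$ put
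\[
a=z\bar z,\quad b=w\bar w,\quad s=z\bar w,\quad m=s+\bar s,\quad d=s-\bar s,\quad c=a+b+m,
\]
so that $c$ is the norm of $z+w$. Put also
\[
\omega=d\bigl(\beta(a+b+c)+\gamma\bigr)=\beta d(m-a-b)+\gamma d.
\]
Fix $y\neq0$ of norm $c$. The pairs $(z,w)$ of norms $a,b$ with $z+w=y$ correspond bijectively to the $d$ in the definition of $K(a,b,c)$, through $2z\bar y=a-b+c+d$. For $y=0$ the number of pairs is the coefficient of $T_0$ in $T_a*T_b$, and $\omega=0$. So $*$ is induced by $[z]*[w]=\zeta^{\tr\omega}[z+w]$.

The structure constants are real, so we may replace $\zeta^{\tr\omega}$ by its real part. This is $1$ or $-1/2$, and is congruent to $1+3(\tr\omega)^2$ modulo $9$. Hence on invariant elements
\[
\mu*\mu'\equiv\mu\mu'+3\{\mu,\mu'\}\pmod9,\qquad\text{where }\{[z],[w]\}=(\tr\omega)^2[z+w].
\]

\emph{Generators.} For $j\in\Z/2f$ let $\partial_j=-\sum_{z\ne0}\hat z^{-3^j}[z]$, where $\hat z$ is the Teichm\"uller lift. Every function $k'\to\Fbar$ is uniquely a \emph{reduced} polynomial in the variables $z^{3^j}$, meaning one of degree at most $2$ in each. We have $\Fbar[k']=\Fbar[\partial_j]/(\partial_j^3)$. As a linear form on functions, $\prod\partial_j^{n_j}$ is $\prod n_j!$ times the coefficient of $\prod(z^{3^j})^{n_j}$. This monomial is invariant exactly when $q+1$ divides $\sum n_j3^j$, that is, when $n_{j+f}=n_j$ for all $j$. Thus, with $B_j=\partial_j\partial_{j+f}$ for $j\in\Z/f$,
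\[
\T\otimes\Fbar=\Fbar[B_j]/(B_j^3).
\]
An element $\mu$ of this ring has constant term $\mu(1)$, and its coefficient of $B_l$ is $\mu((z\bar z)^{3^l})$. Let $\mathfrak m$ be the maximal ideal.

\emph{The cubes.} Each $\partial_j^3$ is divisible by $3$, so $B_j^3$ is divisible by $9$. For $B=B_j$ we get
\[
\tfrac13B*B*B\equiv\{B,B\}B+\{B^2,B\}\pmod3.
\]
We claim that
\begin{equation}\label{eq:cube}
\tfrac13B_j*B_j*B_j\equiv(\beta\gamma)^{3^j}-(\gamma^2)^{3^j}B_j+(\beta^4)^{3^{j-1}}B_{j-1}\pmod{3,\mathfrak m^2}.
\end{equation}
Let a subscript $l$ on a scalar or a function denote its $3^l$th power, and say that $z_l,\bar z_l,w_l,\bar w_l$ have level $l\in\Z/f$. Then $\tr\omega=\sum_l\omega_l$. We need the coefficient of $a_jb_j$ in the reduction of $(\tr\omega)^2$, and the coefficient of $a_j^2b_j$ in the reductions of $(\tr\omega)^2$ and $(\tr\omega)^2c_l$. Note that $2!^2=1$ in $\F_3$.

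A monomial is reduced by \emph{carries}, each of which replaces the cube of a variable by a variable of the next level. A carry lowers the degree by $2$. Since $\omega$ has terms of degrees $2$ and $4$, at most two carries occur in any term that we need. The degree at each level is even both before and after reduction, so the numbers of carries out of the various levels all have the same parity. As $f\geq5$, they are even. So either there is no carry, or there are two out of one level. In the second case this level is $j-1$, and the monomial has degree $6$ there. This happens only for the product of $c_{j-1}$ with the quartic parts of $\omega_{j-1}$ and $\omega_j$.

Consider the terms without carries, which lie entirely at level $j$. We have $d^2=s^2+\bar s^2+ab$. It follows that $ab$ has coefficient $\gamma^2$ in $\omega^2$, and that $a^2b$ has coefficient $-2\beta\gamma=\beta\gamma$ in $\omega^2$ and coefficient $\gamma^2$ in $\omega^2c$. These terms contribute $(\beta\gamma)_j+2\gamma_j^2B_j$.

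For the terms with carries, the quartic part of $\omega$ times $c$ is $\beta d(m^2-(a+b)^2)$. The monomials of this polynomial which are cubes have sum $\beta(s^3-\bar s^3)$. So we need the coefficient of $a_j^2b_j$ in $2\beta_{j-1}d_j\cdot\beta_jd_j(m-a-b)_j$, which is $\beta_{j-1}\beta_j$. This proves \eqref{eq:cube}.

For $y\in k$ the element $X_y=\sum_j\hat y^{3^j}B_j$ is fixed by the Frobenius of $W$, so it lies in $\T\otimes\Z_3$. By \eqref{eq:cube},
\[
\tfrac13X_y*X_y*X_y\equiv\tr(\beta\gamma y^3)+X_{P(y)}\pmod{3,\mathfrak m^2}.
\]
As $y$ runs through a basis of $k$, the $X_y$ generate $\T\otimes\Z_3$ and satisfy relations of the required form. The resulting surjection is an isomorphism, since both sides are free of rank $q$.
\end{proof}

\subsection{The decomposition group at $3$}

Let $D\subset\Gamma$ be the decomposition group at our chosen place above $3$.

\begin{proposition}\label{prop:local}
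There is a regular subgroup $V\cong\F_3^f$ of $\Sym(\cA)$, normalized by $D$, with the following properties.
\begin{itemize}
\item[(i)] For $T\in\T$, $\pi\in\cA$ and a character $\xi$ of $V$, the number $q^{-1}\sum_{v\in V}\xi(v)T(v\pi)$ is integral in $\C_3$.
\item[(ii)] The image of $D$ in $\GL(V)$ is generated by $-1$ and an element $M$ with characteristic polynomial $h$.
\item[(iii)] If $h$ is irreducible, then $D=V\rtimes\langle-1,M\rangle$. In particular $\Gamma$ is primitive.
\end{itemize}
\end{proposition}
\begin{proof}
We use the multiplicative coordinates of an ordinary Frobenius lifting, as in Mochizuki's \cite[III.1]{Moc}, and recall their construction. Let $S=W[[X_1,\dots,X_f]]$. Let $\varphi$ and $\varphi_0$ be the Frobenius-semilinear endomorphisms of $S$ sending $X_j$ to $X_j^3-3\Phi_j$ and to $X_j^3$. On $\bigoplus S\,dX_j$ the operator $\varphi^*/3$ has matrix congruent to $-A$ modulo the maximal ideal, so this matrix is invertible. Since $S/3$ is strictly henselian, the fixed forms are a free $\Z_3$-module $\Lambda$ of rank $f$ which spans $\bigoplus S\,dX_j$ (\cite[\S4.1]{Kat73}). They are closed, because $\varphi^*$ is divisible by $9$ on $2$-forms.

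For $\eta\in\Lambda$ take $g\in W[1/3][[X]]$ with $dg=\eta$ and $g(0)=0$. The derivatives of $g$ lie in $S$, so Taylor's formula gives $\varphi(g)-\varphi_0(g)\in3S$. Also $d\varphi(g)=3dg$, so $\varphi(g)=3g+c$ with $c\in3W$. By the Dieudonn\'e--Dwork lemma, $x_\eta=\exp g$ lies in $1+(X)S$. It satisfies
\[
\varphi(x_\eta)=e^cx_\eta^3,\qquad x_{\eta+\eta'}=x_\eta x_{\eta'}.
\]
In $\T\otimes W=S/(\varphi(X_j))_j$ we have $\varphi(x_\eta)=1$, and so $x_\eta^3\in W^\times$. For a basis $\eta_1,\dots,\eta_f$ of $\Lambda$, the $x_{\eta_j}-1$ are coordinates on $S$. Comparing ranks, we find
\[
\T\otimes W=W[x_{\eta_1},\dots,x_{\eta_f}]/(x_{\eta_j}^3-c_j)_j,\qquad c_j\in W^\times.
\]
Hence $V=\mathrm{Hom}(\Lambda,\mu_3)$ acts regularly on $\cA$ by $x_\eta(v\pi)=v(\eta)x_\eta(\pi)$. Property (i) holds for each $x_\eta$, and therefore for their $W$-linear combinations.

The $\Phi_j$ have coefficients in $\Z_3$. So $\mathrm{Gal}(\overline\Q_3/\Q_3)$ acts on $\Lambda$ through its action on $W$, and the action of $V$ on $\cA$ is equivariant. Reduction modulo the maximal ideal identifies $\Lambda/3$ with the $\F_3$-form $\{r:-r^{(3)}A=r\}$ of $\Fbar^f$, where $r^{(3)}$ is the coordinatewise cube of the row vector $r$. Thus Frobenius acts on $\Lambda/3$ with the characteristic polynomial of $-A^{-1}$. Inertia acts trivially on $\Lambda$ and nontrivially on $\mu_3$. This proves (ii).

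If $h$ is irreducible, then $D\cap V$ is trivial or equal to $V$. Suppose it is trivial. Then $D\cong\langle-1,M\rangle$ has order prime to $3$, so it fixes some $\pi$. The numbers $X_j(\pi)$ lie in $\Z_3$. The relations force them to lie in $3\Z_3$, and then force $\Phi(0)\equiv0\pmod3$. This contradicts Proposition \ref{prop:mod9}.
\end{proof}

\section{A criterion for the full symmetric group}\label{sec:criterion}

\subsection{Overgroups of the decomposition group}

\begin{definition}
We call $(\beta,\gamma)$ \emph{suitable} if the following conditions hold.
\begin{itemize}
\item[\textbf{(S1)}] The polynomial $h$ is irreducible, with roots $\alpha_1,\dots,\alpha_f\in k$.
\item[\textbf{(S2)}] The ratios $\alpha_j/\alpha_l$ for $j\ne l$ are pairwise distinct.
\item[\textbf{(S3)}] Every prime factor of $f$ is at least $23$ and does not divide $q-1$.
\end{itemize}
\end{definition}

In this section we assume that $(\beta,\gamma)$ is suitable. We identify $V$ with $k$ so that $M$ is multiplication by $\alpha=\alpha_1$. The element $-1\in D$ is a product of $(q-1)/2$ transpositions, so it is an odd permutation.

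\begin{lemma}\label{lem:affine}
Either $\Gamma=\Sym(\cA)$ or $V$ is normal in $\Gamma$.
\end{lemma}
\begin{proof}
By the O'Nan--Scott theorem \cite{LPS}, a primitive group of prime power degree is affine, or almost simple, or contained in $S_r\wr S_m$ acting on $r^m$ points with $m\geq2$.

Suppose $\Gamma$ is affine with translation subgroup $V'$. The $3$-group $V$ centralizes a nontrivial element of $V'$, and $V$ is its own centralizer in $\Sym(\cA)$. So $V\cap V'$ is a nontrivial normal subgroup of $D$, whence $V=V'$.

Suppose $\Gamma\subset S_r\wr S_m$. As $m\le f$, the group $V$ does not embed in $S_m$. Being minimal normal in $D$, it lies in $S_r^m$. Its projections $V_j$ are transitive and abelian, hence regular, so $V=\bigoplus V_j$. The irreducible element $M$ permutes the $V_j$ cyclically, and so $h\in\F_3[t^m]$. Since $h$ is separable, $3\nmid m$, and the roots of $h$ are stable under $\mu_m$. This contradicts \textbf{(S2)}.

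Suppose $\Gamma$ is almost simple. Its socle has a subgroup of index $3^f$ with $f\geq5$. By \cite[Theorem 1]{Gur}, the socle is $A_q$, or $\PSL_n(r)$ with $n$ prime and $(r^n-1)/(r-1)=q$. For $n=2$ the latter is impossible, since $q-1\equiv2\pmod4$ is not a prime power. For odd $n$ it is impossible, since $(r^n-1)/(r-1)$ is never divisible by $9$. So $\Gamma$ contains $A_q$ and an odd permutation.
\end{proof}

The first step of the next proof is a finite analogue of Gabber's torus trick \cite[Chapter 1]{Kat90}.

\begin{lemma}\label{lem:linear}
Let $H\subset\GL_{\F_3}(k)$ contain $-1$ and $\alpha$. If $4$ divides $|H|$, then $H$ is transitive on $k\setminus\{0\}$.
\end{lemma}
\begin{proof}
\emph{Normal subgroups.} Diagonalize $\alpha$ over $\Fbar$, so that $k\otimes\Fbar$ is the diagonal algebra. By \textbf{(S2)}, a space of matrices normalized by $\alpha$ is spanned by its diagonal elements and some matrix units $E_{jl}$.

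Let $N\not\subset k^\times$ be normal in $H$. Its span $\F_3[N]$ is semisimple by Clifford's theorem. Over $\Fbar$ it contains some $E_{jl}$ with $j\ne l$. By semisimplicity it contains an element $Y$ with $E_{jl}YE_{jl}\neq0$. So it contains $E_{lj}$, hence $E_{jj}$, hence all Galois conjugates of $E_{jj}$. Thus $k\subset\F_3[N]$, and $\F_3[N]=\End_E(k)$ for a proper subfield $E\subset k$.

Such an $N$ is not an $r$-group for a prime $r$. Otherwise $r$ would divide both $[k:E]$ and $|E^\times|$, contrary to \textbf{(S3)}. So the Fitting subgroup of $H$ lies in $k^\times$. If $H$ has no components, the Fitting subgroup contains its centralizer and hence contains $\alpha$. Then $H$ normalizes $k$, that is,
\begin{equation}\label{eq:semilinear}
H\subset k^\times\rtimes\mathrm{Gal}(k/\F_3).
\end{equation}
The order $(q-1)f$ of this group is not divisible by $4$. So far we have not used the hypothesis on $|H|$.

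\emph{Reduction to an almost simple group.} We may take $H$ minimal subject to the hypotheses. The product $S=S_1\cdots S_g$ of its components is nontrivial and spans $\End_E(k)$ for some $E$. By minimality $H=\langle S,-1,\alpha\rangle$, so $H$ is $E$-linear. Put $n=[k:E]$. Then $n\geq23$.

The algebra $\End_E(k)$ is the tensor product of the matrix algebras $E[S_j]$. The space $\sum_jE[S_j]$ is normalized by $\alpha$ and is not contained in $k$, so over $\Fbar$ it contains a nilpotent of rank one. But a nonzero nilpotent $Y\otimes1+1\otimes Y'$ on a tensor product of spaces of dimension at least $2$ has rank at least $2$. (One may take $Y,Y'$ nilpotent with $Y\ne0$, and then triangularize $Y'$.) Hence $g=1$. So $\bar H=H/(H\cap E^\times)$ is almost simple, with socle $\bar S=S/Z(S)$.

Let $o$ be the order of $\alpha$ in $\bar H$. The ratios of the conjugates of $\alpha$ over $E$ are $o$th roots of unity, so \textbf{(S2)} gives
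\begin{equation}\label{eq:order}
o>n(n-1)\ge506.
\end{equation}
Let $\bar N$ be a maximal subgroup of $\bar H$ containing $\alpha$. By minimality its preimage has order not divisible by $4$. So $|\bar N|$ is odd, and the preimage satisfies \eqref{eq:semilinear}. Thus $\bar N$ has a cyclic normal subgroup $C$, of order dividing $q-1$, with cyclic quotient of order dividing $n$.

Liebeck and Saxl \cite[Theorem 2]{LiS} classified the maximal subgroups of odd order in almost simple groups. Their list leaves three cases.

\emph{Case 1: $\bar S$ is sporadic.} Then $o\le119$, contrary to \eqref{eq:order}.

\emph{Case 2: $\bar S$ is $A_r$ or $\PSL_2(r)$ with $r\equiv3\pmod4$, and $\bar N\cap\bar S=\F_r\rtimes(\F_r^\times)^2$.} The derived subgroup $\F_r$ lies in $C$. So $r$ is prime, $C\cap\bar S=\F_r$, and $(r-1)/2$ divides $n$. The outer automorphism group has order $2$, so $\bar H=\bar S$. Then $o\le r\le2n+1$, contrary to \eqref{eq:order}.

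\emph{Case 3: $\bar S$ is $\PSL_d(r)$ or $\mathrm{PSU}_d(r)$ with $d$ an odd prime, and $\bar N\cap\bar S$ is the normalizer of a Singer torus.} Put $\epsilon=1$ or $-1$ respectively, and write $r=p^e$. The torus has order $(r^d-\epsilon)/((r-\epsilon)\gcd(d,r-\epsilon))$ and index $d$ in its normalizer. The outer automorphism group has order $2e\gcd(d,r-\epsilon)$. Therefore
\begin{equation}\label{eq:divides}
o\ \text{ divides }\ de\,\frac{r^d-\epsilon}{r-\epsilon}.
\end{equation}

Suppose $p\ne3$. The bounds of Landazuri and Seitz \cite{LaS} give $n\ge r^{d-1}-1$ if $\epsilon=1$ and $n\ge(r^d-r)/(r+1)$ if $\epsilon=-1$. (For their exceptions $\PSL_3(2)$ and $\PSL_3(4)$ this holds because $n\geq23$.) So the fraction in \eqref{eq:divides} is at most $2n+1$, and $de\le\frac32\log_2r^{d-1}\le\frac32\log_2(2n+2)$. For $n\ge23$ this contradicts \eqref{eq:order}.

Hence $p=3$. By Zsigmondy's theorem there is a prime $s$ modulo which $3$ has order $de$ if $\epsilon=1$, and $2de$ if $\epsilon=-1$. The torus has a subgroup of order $s$, on which its normalizer acts nontrivially. This subgroup lies in $[\bar N,\bar N]\subset C$, so $s$ divides $q-1$. It follows that $\epsilon=1$ and $de\mid f$. Since $o\mid q-1$, \textbf{(S3)} and \eqref{eq:divides} give $o\mid r^d-1$. So the $o$th root of unity $\alpha^{|E|-1}$ lies in $\F_{r^d}$. By \textbf{(S2)} it has $f$ distinct conjugates, whence $f=de$.

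The module $k$ is an absolutely irreducible $E[\mathrm{SL}_d(r)]$-module which is not defined over a smaller field. By Steinberg's tensor product theorem (\cite[Proposition 5.4.6]{KL}), $r=|E|^m$ for some $m$, and $n=n_0^m$ where $n_0\geq d$ is the dimension of a nontrivial module. But $f=de$ gives $n=dm$. So $m=1$, $n=d$ and $S=\mathrm{SL}_d(E)$, which is transitive on nonzero vectors.
\end{proof}

\subsection{Fourier coefficients of Hecke operators}

\begin{proposition}\label{prop:siegel}
If $V$ is normal in $\Gamma$, then $\Gamma$ does not act transitively on $V\setminus\{0\}$.
\end{proposition}
\begin{proof}
Suppose it does. Then it is also transitive on the nontrivial characters of $V$. Fix $\pi_1\in\cA$ and $a\in k\setminus\{0,a_0\}$. For a character $\xi$ of $V$ put
\[
y_\xi=\Bigl|\frac1q\sum_{v\in V}\xi(v)T_a(v\pi_1)\Bigr|^2=\frac1{q^2}\sum_{\pi\in\cA}\sum_{v\in V}\mathrm{Re}\,\xi(v)\cdot T_a(\pi)T_a(v\pi).
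\]
The numbers $\mathrm{Re}\,\xi(v)$ are rational. So $\Gamma$ permutes the $y_\xi$ as it permutes the characters, and the $y_\xi$ with $\xi\ne1$ run through the conjugates of one algebraic number $y$, each equally often. They are nonnegative and integral away from $3$. By Proposition \ref{prop:local}(i), applied to $\xi$ and $\xi^{-1}$, all of them are integral at the chosen place above $3$. So $y$ is an algebraic integer.

Corollary \ref{cor:traces} gives $y_1=0$. By Parseval's identity, the mean of the conjugates of $y$ is
\[
\frac{\Tr(T_a^2)}{q(q-1)}=\frac{q+1+K(a_0,a,a)}{q-1}.
\]
This lies strictly between $1$ and $3/2$. But by Siegel's theorem \cite[Theorem III]{Sie}, the conjugates of a totally positive algebraic integer other than $1$ have mean at least $3/2$.
\end{proof}

\subsection{Ramification away from $3$}

For $b\in k^\times$ put $\Sigma(b)=\sum_cK(a_0,b,c)$.

\begin{lemma}\label{lem:values}
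We have $|\Sigma(b)|\le4\sqrt q$. There is an absolute constant $f_0$ such that, if $f\geq f_0$, then $\Sigma$ takes at least $3^7$ values on $k\setminus\{0,a_0\}$.
\end{lemma}
\begin{proof}
Substitute $c=a_0+b+s+\bar s$ and $d=s-\bar s$. With $\gamma_b=\gamma-\beta(a_0+b)$ we get
\[
\Sigma(b)=\sum_{s\bar s=a_0b}\psi'(\beta s^2+\gamma_bs).
\]
Taking real parts gives $\Sigma(b)\equiv1+3\sum_s\tr'(\beta s^2+\gamma_bs)^2\pmod9$. When the square is expanded, only exponents divisible by $q+1$ survive the summation. These come from the product of a term of $\tr'$ with its conjugate over $k$. So
\[
\Sigma(b)\equiv1+3\tr(\beta^2a_0^2b^2+\gamma_b^2a_0b)\pmod9.
\]
The trace on the right is the nondegenerate quadratic form $\tr(\beta\gamma a_0b^2)$ plus an additive function of $b$. Hence $\Sigma\equiv1\pmod3$, and $\Sigma$ is not constant modulo $9$ on $k^\times$.

Now write $s=s_0+is_1$ and consider the smooth projective curve $Y$ defined by
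\[
s_0^2+s_1^2=a_0b,\qquad y^3-y=s_1\bigl(\gamma_0-\beta_0(s_0+a_0+b)\bigr).
\]
It is an Artin--Schreier cover of a conic, and the function on the right has a double pole at each of the two conjugate points at infinity. So $Y$ has genus $4$, and it has $3$-rank $2$ by the Deuring--Shafarevich formula. Since $|Y(k)|=q+1+2\Sigma(b)$, Weil's bound gives the first assertion.

As $(\beta_0,\gamma_0,b)$ varies, these curves form a smooth family over $\mathbb G_{m,\F_3}^3$. Their \'etale $H^1$ with coefficients in $\Z_3$ is a lisse sheaf of rank $2$. The automorphisms $y\mapsto y+1$ and $(s_1,y)\mapsto(-s_1,-y)$ generate a group $S_3$. It acts on the stalks, tensored with $\Q_3$, by its absolutely irreducible representation of dimension $2$, because the conic has genus $0$. So the monodromy is a character $\upsilon$ with values in $\Z_3^\times$. The two unit eigenvalues of Frobenius on $Y$ both equal $\upsilon(\mathrm{Frob}_b)$, and the other six have valuation at least $f/8$. For $f\geq64$ we obtain
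\[
\Sigma(b)\equiv-\upsilon(\mathrm{Frob}_b)\pmod{3^8}.
\]
The character $\upsilon$ modulo $3^8$ defines one finite \'etale cover of $\mathbb G_m^3$, independent of $f$. The components of its restrictions to the lines $\{(\beta_0,\gamma_0)\}\times\mathbb G_m$ have bounded genus. On such a line the Frobenius elements of $k$-points lie in one coset of the geometric monodromy group. If $f$ exceeds an absolute constant, Chebotarev's theorem shows that each element of this coset occurs at least twice. By the first paragraph the geometric monodromy group contains a generator of $1+3\Z/3^8\Z$, which has order $3^7$.
\end{proof}

\begin{proposition}\label{prop:four}
If $f\geq f_0$, then $4$ divides $|\Gamma|$.
\end{proposition}
\begin{proof}
Suppose not. Then every involution of $\Gamma$ is conjugate to $-1\in D$, and so has exactly one fixed point in $\cA$. The sign character of $\Gamma$ cuts out a real quadratic field, which must ramify at some prime $\ell\ne3$. An inertia group at a place $\mathfrak l\mid\ell$ therefore contains an involution $\iota$. Let $\pi_1$ be its fixed point.

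We have $T(\iota\pi)\equiv T(\pi)\pmod{\mathfrak l}$ for all $T\in\T$. For $\pi\neq\pi_1$, Lemma \ref{lem:orth} applied to $\pi$ and $\iota\pi$, together with Corollary \ref{cor:traces}, gives $\delta(\pi)\equiv0$. Hence
\begin{equation}\label{eq:rankone}
\Tr(\delta T)\equiv\delta(\pi_1)T(\pi_1)\pmod{\mathfrak l}\qquad\text{for all }T\in\T.
\end{equation}

\emph{The prime $\ell$ is odd.} If $\ell=2$, then $\Tr T\equiv T(\pi_1)$, so $\Tr$ is multiplicative modulo $2$. Take $b=a_0y^2$ and $c=a_0(1+y)^2$ with $y\in k\setminus\F_3$. Then $\Delta(a_0,b,c)=0$, so $\Tr(T_bT_c)$ is odd. But $\Tr T_b=0$.

\emph{A lower bound for $\ell$.} For $c\ne0,a_0$, taking $T=T_c$ in \eqref{eq:rankone} gives
\begin{equation}\label{eq:three}
\delta(\pi_1)T_c(\pi_1)\equiv qK(a_0,a_0,c)\pmod{\mathfrak l}.
\end{equation}
Let $\kappa(c)$ be the quadratic character of $\Delta(a_0,a_0,c)=c(c-a_0)$. The right side of \eqref{eq:three} is $0$ if $\kappa(c)=1$, and is a unit if $\kappa(c)=-1$. So $\delta(\pi_1)$ is a unit, and $T_c(\pi_1)\equiv0$ exactly for the $(q-3)/2$ values of $c$ with $\kappa(c)=1$.

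The decomposition group at $\mathfrak l$ fixes $\pi_1$, the only point where $\delta$ is a unit. So the semisimplified reduction of $\cF_{\pi_1}$ is defined over $\F_\ell$. Let $G\subset\PGL_2(\F_\ell)$ be its projective image, and let $I\subset G$ be the set of elements of trace zero. These are the involutions, so $|I|\le\ell^2$. Expand the indicator function of $I$ in irreducible characters as $\sum_\rho n_\rho\chi_\rho$. By the Cauchy--Schwarz inequality, $\sum|n_\rho|\dim\rho\le|I|^{1/2}\le\ell$.

The sheaf $\rho\otimes\kappa$ on $\mathbb P^1\setminus\{0,a_0,\infty\}$ has no geometric coinvariants, since an element of inertia at $a_0$ acts by $-1$. It is tame at $0$ and $a_0$, and has breaks at most $2$ at $\infty$. So its $H^1_c$ has dimension at most $3\dim\rho$, and the Riemann hypothesis for curves gives
\[
\frac{q-3}2=\sum_\rho n_\rho\sum_{c\ne0,a_0}\kappa(c)\chi_\rho(\mathrm{Frob}_c)\le3\ell\sqrt q.
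\]
Thus $\ell\ge\sqrt q/7$.

\emph{The contradiction.} Let $b\ne0,a_0$. Proposition \ref{prop:table} and Corollary \ref{cor:traces} give
\[
q^{-1}\Tr(\delta T_b^2)=(q+1)^2+2(q+1)K(a_0,b,b)+\sum_cK(a_0,b,c)^2.
\]
We have $K^2=K+2$ when $\Delta$ is a nonsquare, and $K^2=K$ otherwise. So the last sum is $\Sigma(b)+q\pm1$. By \eqref{eq:rankone} and \eqref{eq:three}, the class of $\Sigma(b)$ modulo $\ell$ is determined by this sign, by $K(a_0,b,b)$ and by $K(a_0,a_0,b)$. This leaves at most $2\cdot4\cdot3=24$ classes. Each class has at most $57$ elements in $[-4\sqrt q,4\sqrt q]$. Since $24\cdot57<3^7$, this contradicts Lemma \ref{lem:values}.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:criterion}
If $(\beta,\gamma)$ is suitable and $f\ge f_0$, then $\Gamma=\Sym(\cA)$.
\end{theorem}
\begin{proof}
Otherwise $\Gamma=V\rtimes H$ by Lemma \ref{lem:affine}, where $H\subset\GL(V)$ contains $-1$ and $\alpha$. Proposition \ref{prop:four} shows that $4$ divides $|H|$. By Lemma \ref{lem:linear}, $H$ is transitive on $V\setminus\{0\}$. This contradicts Proposition \ref{prop:siegel}.
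\end{proof}

\begin{remark}\label{rk:primitive}
Suppose only that $f\geq5$ is odd and that $h$ has a root which, together with $-1$, generates $k^\times$. Then $D$ is $2$-transitive, which excludes the product action in Lemma \ref{lem:affine}. The rest of that lemma and Proposition \ref{prop:siegel} use only \textbf{(S1)}. So $\Gamma=\Sym(\cA)$ in this case too.
\end{remark}

\section{Existence of suitable parameters}\label{sec:existence}

In this section we realize a large class of polynomials as $h$, and find infinitely many in this class which satisfy \textbf{(S1)}--\textbf{(S3)}.

\subsection{Drinfeld modules and linearized polynomials}

\begin{lemma}\label{lem:drinfeld}
Let $f\geq5$ be odd, and let $h_1=t^f+g\in\F_3[t]$ be irreducible with $\deg g<f/2$. There exist $\beta,\gamma$ for which $h(t)$ is $h_1(t)$ or $-h_1(-t)$.
\end{lemma}
\begin{proof}
A rank two Drinfeld $\F_3[t]$-module over $k$ of characteristic $(t)$ is given by $\phi_t(y)=c_1y^3+c_2y^9$ with $c_2\ne0$. It is ordinary exactly when $c_1\ne0$. We use two results on such modules. First, let $\mu\in\F_3^\times$ and $a\in\F_3[t]$ satisfy $t\nmid a$ and $\deg a<f/2$, so that $a^2-4\mu t^f$ has odd degree. Then $Z^2-aZ+\mu t^f$ is the Frobenius polynomial of an ordinary module (\cite{Yu}). Second, for such a module the characteristic polynomial of $\phi_t$ on $k$ is $\mu^{-1}(1-a+\mu t^f)$ (\cite[Theorem 5.1]{Gek}).

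Take $\mu=-g(0)$ and $a=1-\mu g$, so that $a(0)=2$. We obtain $c_1,c_2\in k^\times$ such that $\phi_t$ has characteristic polynomial $h_1$. In particular $\phi_t$ is injective on $k$, so $-c_1/c_2$ is not a square. Thus $c_1/c_2$ is a square. After changing the sign of $\phi_t$ if necessary, both $c_1$ and $c_2$ are squares. Every square in $k$ is a fourth power, so we can write $c_1=\gamma_0^2$ and $c_2=\beta_0^4$. Then $P=\phi_t$.
\end{proof}

The irreducibility in the next lemma is the classical theorem of Ore, Gleason and Marsh (see \cite[\S3.4]{LN}).

\begin{lemma}\label{lem:polynomials}
Let $\nu\geq3$ be prime and $f=(3^\nu-1)/2$. There is an irreducible $h_1=t^f+g\in\F_3[t]$ with $\deg g<f/2$ whose roots satisfy \textbf{(S2)}. If $\nu\geq7$, then $f$ satisfies \textbf{(S3)}.
\end{lemma}
\begin{proof}
Choose a monic primitive polynomial $\sum_{j=0}^\nu e_jZ^j$ over $\F_3$, and put
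\[
h_1=\sum_{j=0}^\nu e_jt^{(3^j-1)/2}.
\]
The degree condition is clear. Let $U\subset\Fbar$ be the $\nu$-dimensional space of roots of $\sum e_jw^{3^j}=w\,h_1(w^2)$. Frobenius acts on $U$ with primitive minimal polynomial, hence transitively on $U\setminus\{0\}$. The roots of $h_1$ are the squares of the nonzero elements of $U$, so $h_1$ is irreducible.

Suppose that four roots satisfy $\alpha_1\alpha_2=\alpha_3\alpha_4$. Choose square roots $w_j\in U$ with $w_1w_2=w_3w_4$. Write $w_j=\lambda_j(w_1)$, where $\lambda_j$ is a power of Frobenius, viewed as a linear form $U\to\Fbar$. Applying Frobenius shows that $\lambda_1\lambda_2=\lambda_3\lambda_4$ on all of $U$. Both sides have degree $2<3$, so they are equal as polynomials. By unique factorization we may assume that $\lambda_1=c\lambda_3$. Since the $\lambda_j$ commute with Frobenius, $c^3=c$. So $\alpha_1=\alpha_3$ and $\alpha_2=\alpha_4$. This is \textbf{(S2)}.

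The number $f$ is odd. If a prime $r$ divides it, then $3$ has order $\nu$ modulo $r$. So $r\equiv1\pmod{2\nu}$, which gives $r\geq23$ for $\nu\geq7$. Also $f\equiv1\pmod\nu$, so $r$ does not divide $3^f-1$.
\end{proof}

\subsection{Maeda's conjecture}

\begin{theorem}\label{thm:main}
Let $\nu$ be a sufficiently large prime, $f=(3^\nu-1)/2$ and $q=3^f$. There exist $\beta,\gamma$ such that $\mathrm{Gal}(\overline\Q/\Q)$ acts on the $q$ elements of $\cA(\beta,\gamma)$ through the full symmetric group. For every $a\in\F_q^\times$, the characteristic polynomial of $T_a$ is irreducible of degree $q$ with Galois group $S_q$.
\end{theorem}
\begin{proof}
Conditions \textbf{(S1)} and \textbf{(S2)} are unchanged by $t\mapsto-t$. So Lemmas \ref{lem:polynomials} and \ref{lem:drinfeld} give a suitable pair $(\beta,\gamma)$, and Theorem \ref{thm:criterion} gives $\Gamma\cong S_q$. Thus $\T\otimes\Q$ is a field of degree $q$ whose only proper subfield is $\Q$. For $a\ne0$ the element $T_a$ is not rational, by Lemma \ref{lem:orth}, so it generates this field.
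\end{proof}

\begin{remark}
The conclusion also holds for $\nu=3$. Here one can take $h_1=t^{13}-t+1$, and Remark \ref{rk:primitive} applies because $(3^{13}-1)/2=797161$ is prime.
\end{remark}

\begin{thebibliography}{Kat90}
\bibitem[BPR]{BPR} S. Bettin, C. Perret-Gentil and M. Radziwi\l\l, \emph{A note on the dimension of the largest simple Hecke submodule}, arXiv:1810.02006.
\bibitem[BH]{BH} C. Bushnell and G. Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Springer, 2006.
\bibitem[Cas]{Cas} W. Casselman, \emph{The restriction of a representation of $\GL_2(k)$ to $\GL_2(\mathfrak o)$}, Math. Ann. 206 (1973).
\bibitem[DPT]{DPT} L. Dieulefait, A. Pacetti and P. Tsaknias, \emph{On the number of Galois orbits of newforms}, J. Eur. Math. Soc. 23 (2021).
\bibitem[Gek]{Gek} E.-U. Gekeler, \emph{On finite Drinfeld modules}, J. Algebra 141 (1991).
\bibitem[GM]{GM} A. Ghitza and A. McAndrew, \emph{Experimental evidence for Maeda's conjecture on modular forms}, Tbilisi Math. J. 5 (2012).
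\bibitem[Gur]{Gur} R. Guralnick, \emph{Subgroups of prime power index in a simple group}, J. Algebra 81 (1983).
\bibitem[HM]{HM} H. Hida and Y. Maeda, \emph{Non-abelian base change for totally real fields}, Pacific J. Math. 181 (1997).
\bibitem[JL]{JL} H. Jacquet and R. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, 1970.
\bibitem[Kat73]{Kat73} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in Lecture Notes in Math. 350, 1973.
\bibitem[Kat90]{Kat90} N. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, 1990.
\bibitem[KL]{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge Univ. Press, 1990.
\bibitem[Kon]{Kon} M. Kontsevich, \emph{Notes on motives in finite characteristic}, arXiv:math/0702206.
\bibitem[Laf]{Laf} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).
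\bibitem[Lam1]{Lam1} Y. H. J. Lam, \emph{Boundedness of trace fields of rank two local systems}, arXiv:2210.13563.
\bibitem[Lam2]{Lam2} Y. H. J. Lam, \emph{Motivic local systems on curves and Maeda's conjecture}, arXiv:2211.06120.
\bibitem[LaS]{LaS} V. Landazuri and G. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra 32 (1974).
\bibitem[LN]{LN} R. Lidl and H. Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge Univ. Press, 1997.
\bibitem[LPS]{LPS} M. Liebeck, C. Praeger and J. Saxl, \emph{On the O'Nan--Scott theorem for finite primitive permutation groups}, J. Austral. Math. Soc. Ser. A 44 (1988).
\bibitem[LiS]{LiS} M. Liebeck and J. Saxl, \emph{On point stabilizers in primitive permutation groups}, Comm. Algebra 19 (1991).
\bibitem[LSch]{LSch} M. Lipnowski and G. Schaeffer, \emph{Detecting large simple rational Hecke modules for $\Gamma_0(N)$ via congruences}, Int. Math. Res. Not. (2020).
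\bibitem[Moc]{Moc} S. Mochizuki, \emph{A theory of ordinary $p$-adic curves}, Publ. Res. Inst. Math. Sci. 32 (1996).
\bibitem[Ser]{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.
\bibitem[Sie]{Sie} C. L. Siegel, \emph{The trace of totally positive and real algebraic integers}, Ann. of Math. 46 (1945).
\bibitem[Yu]{Yu} J.-K. Yu, \emph{Isogenies of Drinfeld modules over finite fields}, J. Number Theory 54 (1995).
\end{thebibliography}
\end{document}
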